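\documentclass[12pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,enumitem}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\M}{\mathcal M}
\newcommand{\LF}{\mathcal F}
\newcommand{\V}{\mathcal V}
\newcommand{\Qc}{\mathcal Q}
\newcommand{\Hc}{\mathcal H}
\newcommand{\Ec}{\mathcal E}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\hct}{\mathbin{\widehat\otimes}}
\newcommand{\hc}{\widehat c}
\newcommand{\dd}{\mathrm d}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

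\title[The Rosenberg index and the compactified Connes fibration]
{The Rosenberg Index and a Projective Compactification of the Connes Fibration}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 53C12, 53C27; Secondary 19K56, 58J20}
\keywords{Foliation, positive scalar curvature, Rosenberg index, Connes fibration, projective bundle}

\begin{document}
\begin{abstract}
Su and Yi proved that a closed spin manifold has zero complex Rosenberg index if it carries a foliation with leafwise positive scalar curvature. We give a short proof in which all the analysis takes place on closed manifolds. The fiber product of two Connes fibrations is compactified to a bundle of even-dimensional real projective spaces. These fibers have the real cohomology of a point, so the index of the sub-Dirac operator is the Rosenberg index. The radial vector field extends with no new zero, and a multiple of it makes the operator invertible by a pointwise estimate. The argument needs neither Kasparov products nor analytic localization, and it applies equally to the real Rosenberg index.
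\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}
On a closed Riemannian spin manifold $M$ with scalar curvature $k^M$, the Dirac operator satisfies
\[
 D^2=\nabla^*\nabla+\frac{k^M}{4}.
\]
Lichnerowicz \cite{Lic63} deduced that $k^M>0$ forces $\widehat A(M)=0$. The identity survives twisting by a flat unitary bundle, and Rosenberg \cite{Ros83} applied it to the universal one. Take $M$ connected, let $B=C^*\pi_1(M)$ be the maximal complex group $C^*$-algebra, and write $D^E$ for the Dirac operator with coefficients in the flat bundle $E=\widetilde M\times_{\pi_1(M)}B$.

\begin{definition}\label{def:ros}
In even dimensions, the complex Rosenberg index is $\alpha(M)=\Ind(D^E)\in K_0(B)$. In odd dimensions, $\alpha(M)\in K_1(B)$ is the element sent to $\alpha(M\times S^1)$ by the split injection $K_1(B)\to K_0(B\otimes C^*\mathbb Z)$, given by the product with the generator of $K_1(C^*\mathbb Z)$.
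\end{definition}

\begin{theorem}[\cite{Ros83,Ros86}]\label{thm:ros}
A closed spin manifold $M$ of positive scalar curvature has $\alpha(M)=0$.
\end{theorem}

Suppose now that only an integrable subbundle $F\subset TM$ is given a metric $g^F$, and let $k^F\in C^\infty(M)$ be the scalar curvature of the leaves. It is an old question whether $k^F>0$ implies that $M$ has a metric of positive scalar curvature; see \cite{Zha17,Che26}. The obstruction of Lichnerowicz is known to persist, by theorems of Connes for spin $F$ and of Zhang for spin $TM$.

\begin{theorem}[\cite{Con86,Zha17}]\label{thm:CZ}
Let $(M,F)$ be a closed oriented foliated manifold with $k^F>0$. If one of $F$ and $TM$ is spin, then $\widehat A(M)=0$.
\end{theorem}

\subsection{The main theorem}
Our purpose is to give a short proof of the following theorem of Su and Yi.

\begin{theorem}[\cite{SY25}]\label{thm:main}
Let $M$ be a closed spin manifold and $F\subset TM$ an integrable subbundle. If $F$ has a metric with $k^F>0$, then $\alpha(M)=0$ in $K_*(C^*\pi_1(M))$.
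\end{theorem}

Neither $F$ nor $TM/F$ is assumed orientable or spin. All our constructions are defined over $\R$, so they also give a refinement which is not stated in \cite{SY25}. Its image under the trivial representation is \cite[Theorem~0.1]{Zha17}, including the $\mathbb Z/2$-valued cases.

\begin{theorem}\label{thm:real}
Under the same hypotheses, the real Rosenberg index of $M$ vanishes in $KO_{\dim M}(C^*_{\R}\pi_1(M))$, where $C^*_\R$ denotes the maximal real group $C^*$-algebra.
\end{theorem}

\subsection{Strategy of the proof}
Like Zhang and Su--Yi, we add a radial potential to the sub-Dirac operator of Liu and Zhang \cite{LZ01} on a Connes fibration, and evaluate the index twice. Su and Yi work on the noncompact total space. They modify its metric at infinity, prove that the resolvent is compact, identify the operator with a Kasparov product, and recover $\alpha(M)$ by Bismut--Lebeau localization. For the vanishing they quote Zhang's rescaled Lichnerowicz formula.

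The new step here is to close up each fiber to a real projective space $\RP^{2l}$. Two properties of this space replace all the analysis just described.
\begin{enumerate}[label=(\arabic*),leftmargin=2em]
\item Its only harmonic forms are the constants. Up to homotopy, the sub-Dirac operator is therefore the direct sum of $D^E$ and an invertible operator.
\item The radial field on a ball in $\R^{2l}$ extends to $\RP^{2l}$ with no further zero. The potential can therefore be made so large outside the ball that the geometry there is irrelevant.
\end{enumerate}
We use as known only the classical Lichnerowicz formula and the basic properties of the index on a closed manifold, listed in Section~\ref{sub:facts}.

The other ingredients have antecedents. The fibration and its metric structure are due to Connes \cite{Con86}, and a fiber product of four copies is used in \cite{SY25} to make the vertical bundle spin. Lemmas~\ref{lem:scal} and~\ref{lem:radial} are versions of \cite[Proposition~1.4 and Lemma~2.1]{Zha17}. We prove the first by a change of coordinates, in the spirit of Gromov's discussion of foliations in \cite{Gro96,Gro23}, and the second by the monotonicity of the matrix logarithm. Zhang also passes to a closed manifold, by doubling a ball bundle \cite[Section~2.3]{Zha17}. Property (2) fails for an even-dimensional sphere, and the twisting bundle has to be modified on the double; see also \cite[Section~2.1]{CS26}. Our use of (1) is the multiplicativity argument of Atiyah and Singer \cite{AS68}. Potentials that become large at the end of a long neck come from Cecchini \cite{Cec20} and Zeidler \cite{Zei22}. Following a suggestion in \cite{Gro23}, they were applied to leafwise distance estimates in \cite{Che26,CS26}.

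\subsection{Organization of the paper}
The compactification and the operator are constructed in Section~\ref{sec:setup}, and two geometric estimates are proved in Section~\ref{sec:estimates}. We compute the index in Section~\ref{sec:index} and make the operator invertible in Section~\ref{sec:vanishing}. Both theorems are deduced in Section~\ref{sec:proof}.

\section{Geometric and analytic setup}\label{sec:setup}
We construct a closed manifold $X$ over $M$ and a family of operators on it. Until Section~\ref{sec:proof}, the dimension $m$ of $M$ is even and $Q=TM/F$ has rank $q>0$.

\subsection{The Connes fibration}
Let $p:\M\to M$ be the bundle of pairs $z=(z_1,z_2)$ of Euclidean metrics on the fibers of $Q$, and let $\V=\ker\dd p$. Take a foliation chart $(x,y)$ of $M$, with plaques $y=\mathrm{const}$. In the frame $\partial_y$ of $Q$, each $z_j$ is a positive definite $q\times q$ matrix, so we obtain coordinates $(x,y,z)$ on $\M$. In another such chart,
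\begin{equation}\label{eq:change}
 y'=y'(y),\qquad z_j=T^{\mathsf t}z'_jT,\qquad T=\partial y'/\partial y.
\end{equation}
Thus $(y',z')$ depends only on $(y,z)$. It follows that the fields $\partial_x$ span a globally defined subbundle $\LF\subset T\M$, isomorphic to $p^*F$. We give it the metric $g^{\LF}=p^*g^F$.

In each chart, trivialize $\V$ by sending a vertical vector $\dot z$ to the pair of symmetric matrices
\[
 \tau(\dot z)=\bigl(z_j^{-1/2}\dot z_jz_j^{-1/2}\bigr)_{j=1,2}.
\]
The trace inner product pulls back to the metric
\[
 g^{\V}(\dot z,\dot z)=\sum_{j=1,2}\Tr\bigl((z_j^{-1}\dot z_j)^2\bigr),
\]
which is invariant under \eqref{eq:change}. The transition functions between the trivializations $\tau$ are therefore orthogonal, and they do not depend on $x$. Patching the trivial connections by a partition of unity gives a Euclidean connection $\nabla^{\V}$, with curvature $R^{\V}$, such that in every chart
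\begin{equation}\label{eq:flat}
 \tau(\nabla^{\V}_\xi u)=\xi(\tau u),\qquad R^{\V}(\xi,\eta)=0
 \qquad\text{for }\xi,\eta\in\LF.
\end{equation}

\subsection{Rescaled metrics and the radial field}
Choose any complement $\Qc$ of $\LF\oplus\V$ in $T\M$. It is isomorphic to $p^*Q$, so it has a tautological metric $g^{\Qc}$, equal to $z_1$ at the point $z$. For $\varepsilon>0$ put
\begin{equation}\label{eq:metric}
 g_\varepsilon=g^{\LF}\oplus\varepsilon^{-2}g^{\V}\oplus\varepsilon^{-4}g^{\Qc}.
\end{equation}

Fix a Euclidean metric $h$ on $Q$. Let $N\to M$ be the vector bundle of pairs $a=(a_1,a_2)$ of $h$-symmetric endomorphisms of $Q$, with $|a|^2=\Tr a_1^2+\Tr a_2^2$. Its rank is $2l=q(q+1)$. We identify $N$ with $\M$ by $z_j=he^{a_j}$. The radial field $Z(a)=a$ of $N$ then becomes $\dot z_j=z_ja_j$. Since $e^{-a_j}=z_j^{-1}h$, we get
\begin{equation}\label{eq:Z}
 |Z|_{g^{\V}}=|a|,\qquad
 \tau(Z)_j=z_j^{1/2}a_jz_j^{-1/2}=-\log\bigl(z_j^{-1/2}hz_j^{-1/2}\bigr).
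\end{equation}

\subsection{The projective compactification}
Let $X=\mathbb P(N\oplus\R)$ be the bundle of real lines in $N\oplus\R$. It is a closed manifold of dimension $n=m+2l$, and $a\mapsto[a:1]$ embeds $\M=N$ in it as an open set. We keep the notation $p$ and $\V$ for its projection and vertical tangent bundle. The manifold $X$ is not orientable, and integrals over it are taken with the Riemannian density.

\begin{lemma}\label{lem:extend}
For each $r>0$, there is a smooth vertical vector field $Z_r$ on $X$ which equals $Z$ on $\{|a|\leq3r\}$ and vanishes only on the zero section of $N$.
\end{lemma}
\begin{proof}
Let $J(a_1,a_2)=(-a_2,a_1)$. Choose a smooth function $\psi$ with $\psi=0$ on $[0,3r]$ and $\psi=1$ on $[4r,\infty)$, and define on $N$
\[
 Z_r(a)=a+\psi(|a|)Ja.
\]
As $Ja\perp a$, this field vanishes only at $a=0$. For $|a|\geq4r$ it agrees with the generator of the flow $[a:s]\mapsto[e^{\theta(1+J)}a:s]$, $\theta\in\R$, on $X$. Hence it extends smoothly. A zero at $[a:0]$ would make $a$ a real eigenvector of $1+J$, which is impossible because $J^2=-1$.
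\end{proof}

\subsection{The index on a closed manifold}\label{sub:facts}
We need the following standard facts about a unital $C^*$-algebra $B$; see \cite{MF79}, \cite[Lemma~5.2]{Tro99} and \cite[Section~17]{Bla98}. They also hold when $B$ is real and graded, with $\R$ in place of $\C$; see \cite{Ros86,Ebe16}.
\begin{enumerate}[label=(I\arabic*),leftmargin=2.6em]
\item\label{I1} An odd regular self-adjoint operator $P$ with compact resolvent on a countably generated graded Hilbert $B$-module has an index in $KK(\C,B)=K_0(B)$. The index is additive under direct sums. It is zero if $\ip{Pu}{Pu}\geq\lambda\ip uu$ on a core for some $\lambda>0$, since $P$ is then invertible.
\item\label{I2} Consider a graded bundle of finitely generated projective Hilbert $B$-modules over a closed Riemannian manifold. The closure of an odd, formally self-adjoint, $B$-linear elliptic differential operator of order one on this bundle is an operator as in \ref{I1}. Its index is constant under smooth deformations of the metric, the bundle and the operator.
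\end{enumerate}

\subsection{The deformed sub-Dirac operator}\label{sub:operator}
In this subsection, $g$ is any Riemannian metric on $X$, and $\nabla^{\V}$ is any connection on $\V$ preserving $g|_{\V}$. Let $\nabla^{TX}$ and $k^g$ be the Levi-Civita connection and scalar curvature of $g$. The bundle $\Hc=\V^\perp\simeq p^*TM$ inherits a spin structure from $M$. Put
\[
 \Ec=\Lambda^*\V^*\hct\bigl(S(\Hc)\otimes p^*E\bigr).
\]
For $\xi\in\Hc$, let $c(\xi)$ be Clifford multiplication on $S(\Hc)$, with the sign rule of the graded tensor product. For $u\in\V$, let
\[
 c(u)=u^*\wedge{}-\iota_u,\qquad \hc(u)=u^*\wedge{}+\iota_u.
\]
Then $c$ is a Clifford action of $TX$. Each $\hc(u)$ is odd and self-adjoint, has square $|u|^2$, and anticommutes with $c(TX)$.

Let $e_1,\dots,e_n$ be a local orthonormal frame whose first $m$ vectors form an oriented frame of $\Hc$. Write $c_i=c(e_i)$ and $\hc_\mu=\hc(e_\mu)$, where Greek indices run from $m+1$ to $n$. Choose a Euclidean connection $\nabla^{\Hc}$. Let $\nabla^{\Ec}$ be the connection induced by $\nabla^{\V}$, $\nabla^{\Hc}$ and the flat connection of $E$, plus the tensor
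\[
 \frac14\sum_{i,j}\bigl\langle(\nabla^{TX}-\nabla^{\Hc}\oplus\nabla^{\V})e_i,e_j\bigr\rangle c_ic_j.
\]
In the given frame and a flat trivialization of $E$, this reads
\begin{equation}\label{eq:connection}
 \nabla^{\Ec}=\dd+\frac14\sum_{i,j}\ip{\nabla^{TX}e_i}{e_j}c_ic_j
 -\frac14\sum_{\mu,\nu}\ip{\nabla^{\V}e_\mu}{e_\nu}\hc_\mu\hc_\nu.
\end{equation}
In particular, $[\nabla^{\Ec},c(\xi)]=c(\nabla^{TX}\xi)$ and $[\nabla^{\Ec},\hc(u)]=\hc(\nabla^{\V}u)$. For a vertical vector field $w$ on $X$, define the odd, formally self-adjoint elliptic operator
\[
 D_w=\sum_ic_i\nabla^{\Ec}_{e_i}+\hc(w).
\]

The first sum in \eqref{eq:connection} is the local spin connection of $g$, and the second commutes with $c(TX)$. So $D_0$ is locally a twisted spin Dirac operator, and the Lichnerowicz formula \cite[Chapter~II, Section~8]{LM89} gives
\[
 D_w^2=(\nabla^{\Ec})^*\nabla^{\Ec}+\frac{k^g}4
 -\frac18\sum_{i,j,\mu,\nu}\ip{R^{\V}(e_i,e_j)e_\mu}{e_\nu}c_ic_j\hc_\mu\hc_\nu
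 +\sum_ic_i\hc(\nabla^{\V}_{e_i}w)+|w|^2.
\]
The terms of order zero act on the finite-dimensional factor of $\Ec$. By the Cauchy--Schwarz inequality, their sum is bounded below by the function
\begin{equation}\label{eq:Theta}
 \Theta_w=\frac{k^g}4-n^2|R^{\V}|+|w|^2-n^2|\nabla^{\V}w|,
\end{equation}
where tensors carry the Euclidean norms defined by $g$. Hence, for smooth sections $u$ of $\Ec$,
\begin{equation}\label{eq:lower}
 \ip{D_wu}{D_wu}\geq\Bigl(\min_X\Theta_w\Bigr)\ip uu\qquad\text{in }B.
\end{equation}

\section{Estimates on the Connes fibration}\label{sec:estimates}
We show that the scalar curvature of $g_\varepsilon$ approaches that of the leaves, and that the leafwise derivative of $Z$ is bounded on all of $\M$.

\begin{lemma}\label{lem:scal}
As $\varepsilon\to0$, we have $k^{g_\varepsilon}\to p^*k^F$ uniformly on compact subsets of $\M$.
\end{lemma}
\begin{proof}
View the three summands of \eqref{eq:metric} as quadratic forms on $T\M$, and write them in a chart $(x,y,z)$. The kernel of $g^{\V}$ contains $\LF$, so $g^{\V}$ involves only $\dd y$ and $\dd z$. Also $g^{\Qc}=z_1(\dd y,\dd y)$. Around a point $o=(x^o,y^o,z^o)$, make the substitution
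\[
 x=x^o+\bar x,\qquad y=y^o+\varepsilon^2\bar y,\qquad z=z^o+\varepsilon\bar z.
\]
All negative powers of $\varepsilon$ cancel. The coefficients of $g_\varepsilon$ in the new coordinates are thus smooth functions of $(o,\varepsilon,\bar x,\bar y,\bar z)$, including at $\varepsilon=0$. There the metric becomes
\[
 g^F_{(x^o+\bar x,\,y^o)}(\dd\bar x,\dd\bar x)
 +g^{\V}_{z^o}(\dd\bar z,\dd\bar z)+z_1^o(\dd\bar y,\dd\bar y).
\]
This is the Riemannian product of a plaque of $F$ with a Euclidean space. The scalar curvature at the origin is therefore a smooth function of $(o,\varepsilon)$, and its value at $\varepsilon=0$ is $k^F(x^o,y^o)$.
\end{proof}

\begin{lemma}\label{lem:radial}
There is a constant $L$ such that $|\nabla^{\V}_\xi Z|_{g^{\V}}\leq L$ for all unit vectors $\xi\in\LF$.
\end{lemma}
\begin{proof}
Cover $M$ by finitely many compact subsets of foliation charts. There is a constant $C$ such that, on each of them, the matrix $h(x,y)$ satisfies $-Ch\leq\xi h\leq Ch$ for all leafwise unit vectors $\xi$. Since $\xi z_j=0$ for $\xi\in\LF$, the positive matrix $A=z_j^{-1/2}hz_j^{-1/2}$ satisfies
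\[
 -CA\leq\xi A\leq CA
\]
for every $z$. Differentiating $\log A=\int_0^\infty\bigl((1+s)^{-1}-(A+s)^{-1}\bigr)\dd s$ gives
\[
 \xi\log A=\int_0^\infty(A+s)^{-1}(\xi A)(A+s)^{-1}\,\dd s.
\]
Because $\int_0^\infty A(A+s)^{-2}\dd s=1$, it follows that $-C\leq\xi\log A\leq C$. By \eqref{eq:flat} and \eqref{eq:Z}, we may take $L=C\sqrt{2q}$.
\end{proof}

\section{Identification of the index}\label{sec:index}
The index of $D_w$ is computed by Hodge theory along the fibers. The foliation plays no part in this step.

\begin{proposition}\label{prop:index}
For all $g$, $\nabla^{\V}$ and $w$ as in Section~\ref{sub:operator}, we have $\Ind(D_w)=\Ind(D^E)$.
\end{proposition}
\begin{proof}
The metrics on $X$ form a convex set. For a fixed metric, so do the odd formally self-adjoint operators on $\Ec$ with the principal symbol of $D_w$. By \ref{I2}, it suffices to compute the index of one such operator for one metric.

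The group $O(2l)$ acts isometrically on $\RP^{2l}=\mathbb P(\R^{2l}\oplus\R)$, equipped with the round metric of volume one. A Euclidean connection on $N$ therefore lifts each vector field $\xi$ on $M$ to a field $\xi^H$ on $X$ whose flow maps fibers isometrically onto fibers. Fix a metric $g^{TM}$. Let $g$ be the orthogonal sum of $p^*g^{TM}$ on the horizontal spaces and the round metric on $\V$. Then
\[
 \Ec=\Lambda^*\V^*\hct p^*(S(TM)\otimes E).
\]
Let $\nabla'_\xi$ differentiate sections of $\Ec$ along $\xi^H$, by the Lie derivative on vertical forms and by the pullback connection on the second factor. This is tensorial in $\xi$, since vertical vectors annihilate functions from $M$. With $f_1,\dots,f_m$ a local orthonormal frame of $TM$, put
\[
 D^H=\sum_{i=1}^mc(f_i^H)\nabla'_{f_i},\qquad D^V=(\dd+\dd^*)\hct1,
\]
where $\dd+\dd^*$ is the de Rham operator of the fibers. The odd operator $P=D^H+D^V$ has the required symbol.

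Let $\Pi$ be the orthogonal projection which takes the part of vertical degree zero and averages it over each fiber. Because the flow of $\xi^H$ is a fiberwise isometry, $\nabla'_\xi$ preserves the inner product of $\Ec$ and commutes with $D^V$ and $\Pi$, and $\operatorname{div}\xi^H=p^*\operatorname{div}\xi$. Consequently $D^H$ is formally self-adjoint, by the same integration by parts as for $D^E$. The odd element $c(f_i^H)$ acts on the second factor and is constant along the fibers, so we also have
\[
 D^HD^V+D^VD^H=0,\qquad D^H\Pi=\Pi D^H,\qquad D^V\Pi=\Pi D^V=0.
\]
Thus $P$ is the direct sum of its restrictions to $\operatorname{im}\Pi$ and $\ker\Pi$. On $\operatorname{im}\Pi=L^2(M,S(TM)\otimes E)$ it equals $D^E$.

Since $H^*(\RP^{2l};\R)=\R$, the only harmonic forms on a fiber are the constant functions. On their orthogonal complement, $(\dd+\dd^*)^2\geq\lambda$, where $\lambda>0$ is the least nonzero eigenvalue of the Hodge Laplacian of $\RP^{2l}$. This inequality persists after tensoring with a fiber of $S(TM)\otimes E$ and integrating over $M$. For smooth $u\in\ker\Pi$ we obtain
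\[
 \ip{Pu}{Pu}=\ip{D^Hu}{D^Hu}+\ip{D^Vu}{D^Vu}\geq\lambda\ip uu.
\]
By \ref{I1}, the second summand has index zero, and $\Ind(P)=\Ind(D^E)$.
\end{proof}

\section{Invertibility under leafwise positive scalar curvature}\label{sec:vanishing}
We now choose the data so that the function \eqref{eq:Theta} is positive. On a large ball bundle $K$, positivity comes from $k^F$. Outside $K$, it comes from $|w|^2$.

\begin{proposition}\label{prop:positive}
If $k^F>0$, then $g$, $\nabla^{\V}$ and $w$ can be chosen so that $\Theta_w>0$ on $X$.
\end{proposition}
\begin{proof}
Put $\kappa=\min_Mk^F$ and $\delta=\min(1,\kappa)/(30n^2)$. We choose three parameters $r,\varepsilon,t$, in this order.

\emph{Step 1: the metric and the connection.}
Fix $r>\sqrt m\,L/\delta$, with $L$ from Lemma~\ref{lem:radial}, and set
\[
 K=\{|a|\leq2r\}\subset\M,\qquad v=\frac\varepsilon rZ_r.
\]
On $K$ we use the metric $g_\varepsilon$ and the connection of \eqref{eq:flat}, which preserves $\varepsilon^{-2}g^{\V}$. There
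\[
 |v|_{g_\varepsilon}=\frac{|a|}r,\qquad
 |\nabla^{\V}_\xi v|_{g_\varepsilon}=\frac1r|\nabla^{\V}_\xi Z|_{g^{\V}}.
\]
A $g_\varepsilon$-orthonormal frame is obtained from fixed orthonormal frames of $\LF$, $\V$ and $\Qc$ by multiplying them by $1$, $\varepsilon$ and $\varepsilon^2$. Hence Lemma~\ref{lem:radial} gives $|\nabla^{\V}v|\leq\sqrt m\,L/r+O(\varepsilon)$ on the compact set $K$. Likewise $|R^{\V}|=O(\varepsilon)$ on $K$, because $R^{\V}$ vanishes on $\LF\times\LF$ and rescaling $g^{\V}$ does not change the norm of an endomorphism of $\V$. Using also Lemma~\ref{lem:scal}, we fix $\varepsilon$ so small that
\begin{equation}\label{eq:onK}
 k^{g_\varepsilon}\geq\kappa-\delta,\qquad |R^{\V}|\leq\delta,\qquad
 |\nabla^{\V}v|\leq\delta\qquad\text{on }K.
\end{equation}
By a partition of unity, extend $g_\varepsilon$ and $\nabla^{\V}$ from a neighborhood of $K$ to a metric $g$ on $X$ and a connection preserving $g|_{\V}$. Any extensions will do.

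\emph{Step 2: the estimate on $K$.}
Choose a smooth $\chi_0:[0,\infty)\to[0,1]$, equal to $1$ on $[0,1]$ and supported in $[0,2)$, with $|\chi_0'|\leq2$. Let $\chi=\chi_0(|v|)$ on $K$ and $\chi=0$ elsewhere. This is a smooth function on $X$, and $|\dd\chi|\leq2\delta$ by \eqref{eq:onK}. For $0<t\leq1$, put
\[
 w=\frac v{\chi+t}.
\]
On $K$ we have $|v|\leq2$ and $\chi+t\leq2$, so
\[
 |w|^2-n^2|\nabla^{\V}w|
 \geq\frac{|v|^2-n^2(\chi+t)|\nabla^{\V}v|-n^2|v|\,|\dd\chi|}{(\chi+t)^2}
 \geq\frac{|v|^2-6n^2\delta}{(\chi+t)^2}.
\]
Where $|v|\geq1$, the last expression is positive. Where $|v|\leq1$, we have $\chi=1$, and it is at least $-6n^2\delta$. Therefore, for every $t\in(0,1]$,
\[
 \Theta_w\geq\frac{\kappa-\delta}4-7n^2\delta\geq\frac{\kappa-29n^2\delta}4>0
 \qquad\text{on }K.
\]

\emph{Step 3: the estimate outside $K$.}
On $X\setminus K$ we have $w=v/t$. By Lemma~\ref{lem:extend}, $v$ has no zero on the closure of this set, which is compact. So there are constants $C_1,C_2>0$, independent of $t$, such that
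\[
 \Theta_w\geq C_1t^{-2}-C_2t^{-1}-C_2\qquad\text{on }X\setminus K.
\]
This is positive for small $t$.
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}
\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $\dim M$ is odd, replace $M$ by $M\times S^1$, foliated by the leaves of $F$ in each slice $M\times\{\theta\}$. The leafwise scalar curvature is unchanged, so by Definition~\ref{def:ros} we may assume that $\dim M$ is even. If $F=TM$, Theorem~\ref{thm:ros} applies. Otherwise, take $g$, $\nabla^{\V}$ and $w$ from Proposition~\ref{prop:positive}. Then $\Ind(D_w)=0$ by \eqref{eq:lower} and \ref{I1}, while $\Ind(D_w)=\alpha(M)$ by Proposition~\ref{prop:index}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:real}]
Let $m=\dim M$ be arbitrary. Let $S(\cdot)$ now denote the graded real spinor bundle $P_{\mathrm{Spin}}\times_{\mathrm{Spin}(m)}\mathrm{Cl}_m$, with its right action of the Clifford algebra $\mathrm{Cl}_m$ \cite[Chapter~II, Section~7]{LM89}. Form $E$ from $C^*_\R\pi_1(M)$, and put $B=\mathrm{Cl}_m\otimes C^*_\R\pi_1(M)$. By definition, the real Rosenberg index is
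\[
 \Ind(D^E)\in KKO(\R,B)=KO_m(C^*_\R\pi_1(M)).
\]
For $F=TM$ it vanishes by the Lichnerowicz formula and \ref{I1}. Suppose that $F\neq TM$. In Sections~\ref{sec:setup}--\ref{sec:vanishing}, the parity of $m$ and the complex scalars served only to provide a graded spinor bundle. With the present choice, the operators $c$, $\hc$, $\nabla^{\Ec}$, $D^H$, $D^V$ and $\Pi$ are real and $B$-linear, and they satisfy the same identities. Hence \eqref{eq:lower} and Proposition~\ref{prop:index} hold with the same proofs. Proposition~\ref{prop:positive} does not involve spinors. As before, $\Ind(D^E)=\Ind(D_w)=0$.
\end{proof}

\end{document}
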